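\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title[Symmetric frameworks in $\ell^q$ spaces of arbitrary dimension]{Laman-type theorems for symmetric frameworks in $\ell^q$ spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

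\begin{abstract}
We characterise the infinitesimal rigidity of symmetric bar-joint frameworks in $d$-dimensional $\ell^q$ space combinatorially, for every $d$ and every $q\in(1,\infty)$ outside a finite set of integers depending on $d$. For forced symmetry the characterisation covers all finite and all crystallographic groups acting freely on the joints. For rotations, and for all symmetries of prime order, it covers every phase, and hence also motions which break the symmetry. The necessary gain-sparsity counts of Kitson, Nixon and Schulze are shown to be sufficient for two-fold and three-fold rotations in three dimensions, and the correction which they need in general is identified. The main tool is a transfer principle which replaces entries of the orbit matrix by indeterminates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a generic bar-joint framework in the Euclidean plane is rigid can be decided by counting edges in subgraphs. Symmetric frameworks are not generic, but for many plane groups there are counts of the same kind on a group-labelled quotient graph, the \emph{gain graph} \cite{bernstein,jkt,mt,st}. These Euclidean theorems are confined to two dimensions. Non-Euclidean norms offer a way past this barrier, since their natural counts define matroids in every dimension. Kitson and Power \cite{kp} proved that a graph is rigid in a non-Euclidean $\ell^q$ plane exactly when it contains two edge-disjoint spanning trees, and conjectured the analogue in dimension $d$ (see \cite{dkn} for partial results and \cite{dk} for cylindrical norms).

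Kitson, Nixon and Schulze \cite{kns} began the corresponding programme for symmetric frameworks. They split the rigidity problem into one problem for each character, or \emph{phase}, of an abelian group. They then derived necessary counts for rotations in all dimensions, and proved their sufficiency for half-turns in the $\ell^1$ and $\ell^\infty$ planes. Reflections in those planes are treated in \cite{ks}. Recently Esson, Kastis and Schulze \cite{eks} characterised forced-symmetric rigidity in $\ell^q$ planes for a reflection, for translation lattices and for the wallpaper group $pm$. Each of these results rests on an inductive construction designed for the group in question. As is noted in \cite{eks}, no characterisation was available in an $\ell^q$ space of dimension three or more, for any group.

In this article we give such characterisations in every dimension, without inductive constructions. They hold whenever $q$ is not an integer, and whenever $q$ is large in terms of $d$. The finitely many remaining integer exponents are not settled here.

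In Sect.~\ref{s:setup} we recall the orbit matrix and the gain-sparsity counts. In Sect.~\ref{s:transfer} we prove the transfer principle (Theorem~\ref{t:transfer}). Each entry of the orbit matrix is a power of an affine function of the placement, and powers belonging to different hyperplanes behave, to the extent that we need, like independent variables. This brings bar-joint frameworks within reach of the method of generic vectors in subspaces, due to Lov\'asz \cite{lovasz} and Whiteley \cite{whiteley} and developed for gain graphs by Tanigawa \cite{tanigawa}. Symmetry makes different bars share hyperplanes, and the rest of the article determines the effect of this sharing.

In Sect.~\ref{s:forced} we obtain a min-max formula for the dimension of the space of symmetric infinitesimal flexes, valid for an arbitrary group of isometries (Theorem~\ref{t:forced}).

In Sect.~\ref{s:phase} we treat all phases for a class of abelian groups which contains every rotation group of the kind considered in \cite{kns} and every group of prime order (Theorem~\ref{t:phase}). The coordinates which the group fixes contribute a separate count, and this is the correction needed by the counts of \cite{kns}. We deduce a characterisation of infinitesimal rigidity with no symmetry imposed on the motion (Corollaries~\ref{c:incidental} and~\ref{c:3d}). All of these conditions can be tested in deterministic polynomial time.

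In Sect.~\ref{s:dense} we show that, for every finite abelian linear group, there is a dense set of invariant norms in which the uncorrected counts are sufficient for all loopless gain graphs (Theorem~\ref{t:dense}).

\section{Symmetric frameworks and gain sparsity}\label{s:setup}

Except in Sect.~\ref{s:dense}, $X$ denotes $\bR^d$ with the $\ell^q$ norm, where $d\ge2$, $1<q<\infty$ and $q\ne2$. The standard basis is $b_1,\dots,b_d$, the $i$th coordinate of $x$ is $[x]_i$, and $X_\bC=\bC^d$. Every isometry of $X$ is a signed permutation followed by a translation, and the infinitesimal rigid motions of $X$ are the constant vector fields \cite{kp}. We put
\[\phi(t)=\sgn(t)\,|t|^{q-1}.\]

\begin{definition}
The exponent $q$ is \emph{admissible} if it is not an integer, or if $q>2d\cdot 81^d$.
\end{definition}

\subsection{Symmetric frameworks}
Let $\Gamma$ be a countable group, let $\tau$ be a faithful action of $\Gamma$ on $X$ by isometries, and let $\dot\tau(\gamma)$ be the linear part of $\tau(\gamma)$. Let $G=(V,E)$ be a simple graph on which $\Gamma$ acts, freely on $V$ and with finitely many vertex and edge orbits. A \emph{placement} is an injective map $p:V\to X$ with $p_{\gamma v}=\tau(\gamma)p_v$. An \emph{infinitesimal flex} of $(G,p)$ is a vector $x\in X_\bC^V$ such that
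\[\sum_{i=1}^d\phi([p_v-p_w]_i)\,[x_v-x_w]_i=0\qquad\text{for all }vw\in E.\]
The constant flexes are \emph{trivial}, and $(G,p)$ is \emph{infinitesimally rigid} if there are no others.

Let $\chi$ be a homomorphism from $\Gamma$ to the unit circle. A flex is \emph{$\chi$-symmetric} if $x_{\gamma v}=\chi(\gamma)\dot\tau(\gamma)x_v$ for all $\gamma$ and $v$. For a subgroup $\Gamma'$ and a $\dot\tau$-invariant subspace $W\subseteq X$, put
\[m_\chi(\Gamma',W)=\dim\{x\in W_\bC:\chi(\gamma)\dot\tau(\gamma)x=x\text{ for all }\gamma\in\Gamma'\}.\]
The trivial $\chi$-symmetric flexes form a space of dimension $m_\chi:=m_\chi(\Gamma,X)$. We call $(G,p)$ \emph{$\chi$-rigid} if all of its $\chi$-symmetric flexes are trivial. For the trivial character $\chi_0$ this is \emph{forced-symmetric} infinitesimal rigidity. If $\Gamma$ is finite and abelian, then $(G,p)$ is infinitesimally rigid if and only if it is $\chi$-rigid for every $\chi$ \cite[Sect.~2.5]{kns}.

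\subsection{Gain graphs and orbit matrices}
Let $V_0$ be a set of representatives for the vertex orbits. The \emph{gain graph} $G_0=(V_0,E_0)$ has an edge $e=(u,v,\gamma)$, with \emph{gain} $\gamma$, for each edge orbit, where $u(\gamma v)$ is an edge in that orbit. Traversing $e$ backwards inverts its gain. We orient parallel edges alike, so their gains are distinct. A loop has non-identity gain, and two loops at the same vertex have gains which are neither equal nor mutually inverse.

A placement is determined by a point of $X^{V_0}$, and almost every point of $X^{V_0}$ gives a placement. Likewise a $\chi$-symmetric flex is determined by a point of $X_\bC^{V_0}$. For $e=(u,v,\gamma)$ define
\[\lambda_{e,i}(p)=[p_u-\tau(\gamma)p_v]_i,\qquad \mu_{e,i}(x)=[x_u-\chi(\gamma)\dot\tau(\gamma)x_v]_i .\]
Since $\phi$ is odd, the flex equations for the edges of one orbit are equivalent. Hence the $\chi$-symmetric flexes form the kernel of the \emph{orbit matrix}, whose row $e$ is the functional
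\begin{equation}\label{e:row}
\sum_{i=1}^d\phi(\lambda_{e,i}(p))\,\mu_{e,i}.
\end{equation}

Call a loop \emph{null} if its gain satisfies $\gamma^2=1$ and $\chi(\gamma)=-1$. The row of a null loop vanishes, because $\dot\tau(\gamma)$ reverses the vector $p_u-\tau(\gamma)p_u$. Let $E_\chi$ be the set of edges which are not null loops. A set $F\subseteq E_\chi$ is \emph{$\chi$-independent at $p$} if its rows are linearly independent. The framework is \emph{$\chi$-isostatic} if it is $\chi$-rigid and $E_\chi$ is $\chi$-independent. For finite abelian groups this agrees with the definition in \cite{kns} by exactness of the framework complex, in which null loops contribute no coordinate.

\subsection{Gain-sparsity}
For a connected set $F\subseteq E_0$, let $\langle F\rangle$ be the group of gains of the closed walks in $F$ at some base vertex. It is defined up to conjugacy, and $F$ is \emph{balanced} if it is trivial. For an invariant subspace $W$ put
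\[f_W(F)=(\dim W)\,|V(F)|-m_\chi(\langle F\rangle,W).\]

\begin{definition}
An edge set is \emph{$(W,\chi)$-sparse} if $|F|\le f_W(F)$ for each of its non-empty connected subsets $F$.
\end{definition}

Counts of this form were studied by Tanigawa \cite{tanigawa}. If $\Gamma$ has prime order then $(X,\chi)$-sparsity says that $|F|\le d|V(F)|-d$ for non-empty balanced $F$ and $|F|\le d|V(F)|-m_\chi$ for all non-empty $F$. Such a set with exactly $d|V_0|-m_\chi$ edges is called \emph{$(d,d,m_\chi)$-gain-tight}. These are the counts shown to be necessary for rotations in \cite[Sect.~2.10]{kns}.

For $e=(u,v,\gamma)$, let $L_e(W)$ be the space of functionals on $W_\bC^{V_0}$ of the form $x\mapsto\ell(x_u-\chi(\gamma)\dot\tau(\gamma)x_v)$, with $\ell\in W_\bC^*$.

\begin{lemma}\label{l:dim}
If $F$ is connected then $\dim\sum_{e\in F}L_e(W)=f_W(F)$.
\end{lemma}

\begin{proof}
A vector $x\in W_\bC^{V(F)}$ is annihilated by these spaces exactly when $x_u=\chi(\gamma)\dot\tau(\gamma)x_v$ for every $(u,v,\gamma)\in F$. Such a vector is determined by its value at the base vertex. The possible values are the vectors fixed by $\chi(\gamma)\dot\tau(\gamma)$ for all $\gamma\in\langle F\rangle$.
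\end{proof}

We use Rado's theorem \cite{rado} in the following form.

\begin{theorem}[Rado]\label{t:rado}
Let $(L_e)_{e\in F}$ be a finite family of subspaces of a vector space. There are linearly independent vectors $w_e\in L_e$ if and only if $\dim\sum_{e\in F'}L_e\ge|F'|$ for all $F'\subseteq F$.
\end{theorem}

Different components of an edge set involve different columns. So Lemma~\ref{l:dim} and Theorem~\ref{t:rado} give the following.

\begin{corollary}\label{c:rado}
A set $F$ is $(W,\chi)$-sparse if and only if there are linearly independent vectors $w_e\in L_e(W)$, $e\in F$.
\end{corollary}

\section{A transfer principle for orbit matrices}\label{s:transfer}

\subsection{Independence of powers}
The first lemma is a Wronskian argument of the kind used by Newman and Slater \cite{ns} for sums of powers of polynomials.

\begin{lemma}\label{l:wronskian}
Let $K\ge1$, let $s\ge K9^K$ be an integer, and let $y_1,\dots,y_k$ be distinct real numbers with $k\le K$. Then the polynomials $\prod_{j=1}^k(z-y_j)^{s\alpha_j}$, for $\alpha\in\{0,1,2\}^k$, are linearly independent over $\bC$.
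\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $f_1,\dots,f_N$ be the independent polynomials formed from $y_1,\dots,y_{k-1}$, so $N=3^{k-1}$. Put $Q=\prod_{j<k}(z-y_j)$. Repeated differentiation gives $f_j^{(l)}=f_jP_{j,l}/Q^l$, where $P_{j,l}$ is a polynomial of degree at most $l(k-1)$. The Wronskian of $f_1,\dots,f_N$ is therefore
\[f_1\cdots f_N\;Q^{-\binom N2}\,\det(P_{j,l})_{1\le j\le N,\ 0\le l<N}.\]
It is non-zero, and it vanishes at $y_k$ to order at most $(k-1)\binom N2$.

Suppose that a non-zero $g$ in the span of the $f_j$ vanishes at $y_k$ to order at least $s$. Computing the Wronskian in a basis containing $g$ shows that it vanishes at $y_k$ to order at least $s-N+1$. This is impossible, since $(k-1)\binom N2+N-1<K9^K$.

Now consider a relation $g_0+(z-y_k)^sg_1+(z-y_k)^{2s}g_2=0$, with each $g_i$ in the span of the $f_j$. The previous paragraph gives $g_0=0$, then $g_1=0$, and then $g_2=0$.
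\end{proof}

A family of non-constant affine functions on $\bR^m$ is \emph{$K$-degenerate} if the coordinates can be ordered so that each is the last coordinate to occur in at most $K$ of the functions.

\begin{lemma}\label{l:powers}
Let $\lambda_1,\dots,\lambda_n$ be non-constant affine functions on $\bR^m$ with distinct zero sets. Let $\cO$ be a non-empty connected open set on which none of them vanishes. Let $P\in\bC[t_1,\dots,t_n]$ have degree at most $1$ in each of $t_1,\dots,t_k$ and degree at most $2$ in each other variable. Suppose that either
\begin{enumerate}[(a)]
\item $q$ is not an integer, or
\item $q$ is an integer, $q>2d\cdot81^d$, and the family is $2d$-degenerate.
\end{enumerate}
If $P(\phi(\lambda_1),\dots,\phi(\lambda_n))$ vanishes on $\cO$, then
\[P\bigl(t_1,\dots,t_k,\phi(\lambda_{k+1}(p)),\dots,\phi(\lambda_n(p))\bigr)=0\]
for all $t_1,\dots,t_k\in\bC$ and all $p\in\cO$.
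\end{lemma}

\begin{proof}
(a) Fix $p\in\cO$. The functions $\lambda_j/\lambda_j(p)$ are distinct and equal $1$ at $p$, so their linear parts are distinct and non-zero. Hence there is a line through $p$, with parameter $z$, on which the $\lambda_j$ vanish at distinct points $y_j$. Near $p$ on this line, $\phi(\lambda_j)$ is a non-zero multiple of a holomorphic branch of $(z-y_j)^{q-1}$.

Continue the given identity analytically in $\bC\setminus\{y_1,\dots,y_n\}$. A loop which winds once around $y_j$, and around no other of these points, multiplies $\phi(\lambda_j)$ by $\theta=e^{2\pi i(q-1)}\ne1$ and leaves the other functions unchanged. So the polynomial in the conclusion vanishes on the grid
\[\prod_{j=1}^k\{\phi(\lambda_j(p)),\ \theta\phi(\lambda_j(p))\}.\]
Each factor has two distinct points, and the polynomial has degree at most $1$ in each variable. It is therefore zero.

(b) Put $s=q-1\ge 2d\cdot9^{2d}$. On $\cO$ we have $\phi(\lambda_j)=\pm\lambda_j^s$, with a constant sign which we absorb into $P$. Then $P(\lambda_1^s,\dots,\lambda_n^s)$ is the zero polynomial on $\bR^m$. We show that $P=0$, by induction on $m$; for $m=0$ there are no functions and $P$ is a constant.

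Let $z$ be the last coordinate. At most $2d$ of the functions involve $z$. They have the form $c_j(z-y_j)$, where $c_j\ne0$ and the $y_j$ are distinct affine functions of the earlier coordinates. Expand $P$ in the variables which correspond to these functions. For a dense set of values of the earlier coordinates the $y_j$ are distinct. There, by Lemma~\ref{l:wronskian}, each coefficient in the expansion vanishes when evaluated at the remaining $\lambda_j^s$. By induction each coefficient is the zero polynomial.
\end{proof}

\subsection{Walls and the symbolic orbit matrix}
A \emph{wall} of an edge $e$ is the zero set in $X^{V_0}$ of a non-constant function $\lambda_{e,i}$. Let $\cH$ be the set of all walls. A \emph{chamber} is a connected component of the complement of their union.

The linear part of a non-constant $\lambda_{e,i}$ is a sum or difference of two distinct coordinates, or twice one coordinate. So functions with the same wall agree up to sign. For each $h\in\cH$ choose one of these functions, $\lambda_h$, and introduce a variable $t_h$. In \eqref{e:row}, replace $\phi(\lambda_{e,i}(p))$ by $\pm t_h$ whenever $\lambda_{e,i}=\pm\lambda_h$, and leave the terms with constant $\lambda_{e,i}$ as they are. This defines the \emph{symbolic orbit matrix} $R_\chi(t)$. The orbit matrix at $p$ is $R_\chi(t(p))$, where $t_h(p)=\phi(\lambda_h(p))$.

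The variable $t_h$ occurs only in the columns of the coordinates which occur in $\lambda_h$. Its coefficient matrix therefore has rank at most $2$. We call $t_h$ \emph{free} in a submatrix of $R_\chi(t)$ if its coefficient matrix in that submatrix has rank at most $1$. In particular, a variable which occurs in only one row is free.

\begin{theorem}\label{t:transfer}
Let $q$ be admissible, let $M(t)$ be a submatrix of $R_\chi(t)$, and let $p^0$ lie in a chamber $\cO$. Suppose that $t^0\in\bC^{\cH}$ agrees with $t(p^0)$ in every variable which is not free in $M$. Then
\[\rank M(t(p))\ge\rank M(t^0)\qquad\text{for almost every }p\in\cO.\]
\end{theorem}

\begin{proof}
Let $P(t)$ be a minor of $M(t)$ of size $\rank M(t^0)$ with $P(t^0)\ne0$, and let $F$ be its set of rows. The degree of $P$ in a variable is at most the rank of the coefficient matrix of that variable. So $P$ has degree at most $1$ in the free variables and at most $2$ in the others. It involves only walls of edges in $F$.

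We check that the corresponding functions $\lambda_h$ are $2d$-degenerate. The rows in $F$ are independent at $t^0$, so any set $U$ of vertices spans at most $d|U|$ edges of $F$. Counting loops twice, every induced subgraph of $(V_0,F)$ has a vertex of degree at most $2d$. Hence we may order $V_0$ so that each vertex has degree at most $2d$ in the subgraph induced by itself and the earlier vertices. Order the coordinates compatibly. A given coordinate of $p_v$ occurs in one of the functions $\lambda_{e,1},\dots,\lambda_{e,d}$ if $e$ is a non-loop edge at $v$, and in at most two of them if $e$ is a loop at $v$. This gives the required bound.

By Lemma~\ref{l:powers}, $P(t(p))$ does not vanish identically on $\cO$. It is real-analytic on $\cO$, so its zero set there has measure zero.
\end{proof}

\begin{corollary}\label{c:simple}
Let $q$ be admissible. Let $F\subseteq E_0$ contain no loops, and suppose that no two edges of $F$ share a wall. The following are equivalent.
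\begin{enumerate}[(i)]
\item $F$ is $\chi$-independent at some placement.
\item $F$ is $\chi$-independent at almost every placement.
\item $F$ is $(X,\chi)$-sparse.
\end{enumerate}
\end{corollary}

\begin{proof}
Row $e$ always lies in $L_e(X)$, so (i) implies (iii) by Corollary~\ref{c:rado}. Under the hypothesis each row of $F$ has $d$ variables of its own, and it ranges over the whole of $L_e(X)$ as they vary. So (iii) implies (ii), by Corollary~\ref{c:rado} and Theorem~\ref{t:transfer} applied in each chamber. Clearly (ii) implies (i).
\end{proof}

\begin{remark}
The hypothesis holds, for every group and every phase, when $F$ has neither loops nor parallel edges. For the trivial group we obtain the Kitson--Power characterisation for admissible $q$. The hypothesis also holds for every loopless $F$ when $\Gamma$ is a translation lattice in which no non-zero vector has a zero coordinate.
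\end{remark}

\section{Application to forced symmetry for arbitrary groups}\label{s:forced}

In this section $\chi=\chi_0$, and $\Gamma$ is arbitrary. We attach two combinatorial objects to the gain graph, neither of which depends on $q$.

The first is a signed graph, in the sense of Zaslavsky \cite{zas}, with vertex set $V_0\times\{1,\dots,d\}$ and edge set $\cH$. The linear part of $\lambda_h$ has the form $\pm(x_a-\sigma x_b)$ with $\sigma=\pm1$, and we let $h$ join $a$ to $b$ with sign $\sigma$. If $a=b$ then $h$ is a negative loop. For $A\subseteq\cH$, consider the spanning subgraph with edge set $A$. Let $\beta(A)$ be the number of its components, including isolated vertices, in which every cycle has positive sign.

The second is the $E_0\times\cH$ incidence matrix $C$, with entries
\[C_{e,h}=|\{i:\lambda_{e,i}=\pm\lambda_h\}|.\]
Let $r(A)$ be the rank of the columns of $C$ indexed by $A$. The matrix $C$ is block diagonal, with one block for each class of parallel edges or of loops at a vertex.

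\begin{theorem}\label{t:forced}
Let $q$ be admissible. At every placement the space of $\chi_0$-symmetric infinitesimal flexes has dimension at least
\[\max_{A\subseteq\cH}\ \bigl(\beta(A)-r(\cH\setminus A)\bigr),\]
and equality holds at almost every placement. In particular, the following are equivalent.
\begin{enumerate}[(i)]
\item Some placement of $G$ is forced-symmetrically infinitesimally rigid.
\item Almost every placement of $G$ is forced-symmetrically infinitesimally rigid.
\item $r(\cH\setminus A)\ge\beta(A)-m_{\chi_0}$ for every $A\subseteq\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\chi=\chi_0$, the functional $\mu_{e,i}$ is the linear part of $\lambda_{e,i}$. So the terms of \eqref{e:row} with constant $\lambda_{e,i}$ vanish. If $\lambda_{e,i}=\pm\lambda_h$, then the two signs cancel and the term is $t_h$ times the linear part of $\lambda_h$. Let $\Lambda$ be the matrix whose row $h$ is this linear part. Then
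\[R_{\chi_0}(t)=C\diag(t_h)\,\Lambda .\]
Every variable is free. By Theorem~\ref{t:transfer}, the rank at almost every placement is the maximum rank of $R_{\chi_0}(t)$ over $t\in\bC^\cH$. At no placement is the rank larger.

By the Cauchy--Binet formula, the minor with rows $F$ and columns $S$ is
\[\sum_{J\subseteq\cH,\ |J|=|F|}\det C_{F,J}\ \det\Lambda_{J,S}\prod_{h\in J}t_h .\]
The monomials are distinct. So the maximum rank is the largest size of a set $J$ which indexes both independent columns of $C$ and independent rows of $\Lambda$. Edmonds' matroid intersection theorem \cite{edmonds} states that this number equals
\[\min_{A\subseteq\cH}\bigl(\rank\Lambda_A+r(\cH\setminus A)\bigr),\]
where $\Lambda_A$ consists of the rows in $A$.

The kernel of $\Lambda_A$ is given by the equations $x_a=\sigma x_b$ for the edges in $A$. It has one dimension for each component counted by $\beta(A)$. Hence $\rank\Lambda_A=d|V_0|-\beta(A)$. Subtracting the rank from $d|V_0|$ gives the formula. The equivalence follows because the trivial $\chi_0$-symmetric flexes have dimension $m_{\chi_0}$.
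\end{proof}

Condition (iii) is a symmetric form of the partition condition for packing spanning trees. It can be tested by the matroid intersection algorithm, applied to two integer matrices with at most $d|E_0|$ elements. For admissible $q$, the theorem covers the four $\ell^q$ cases left open in \cite[Table~1]{eks}.

\begin{example}
The matrix $C$ cannot be dispensed with. Let $\Gamma$ consist of the four matrices $\diag(\pm1,\pm1)$, acting on the plane. Let $G_0$ have two vertices joined by four edges, one for each gain, so that $G=K_{4,4}$. This gain graph is $(X,\chi_0)$-sparse and has $2|V_0|-m_{\chi_0}=4$ edges.

There are four walls, $[p_u]_i=\pm[p_v]_i$ for $i=1,2$, and $C$ is the incidence matrix of a $4$-cycle, which has rank $3$. Taking $A=\emptyset$ gives $\beta(A)-r(\cH)=1$. So every placement has a non-trivial symmetric flex.
\end{example}

\section{Application to rotational and prime-order symmetry}\label{s:phase}

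In this section $\Gamma$ is finite and abelian, the origin is chosen so that $\tau$ is linear, and $\chi$ is any character. Let $Z$ be spanned by the basis vectors which are fixed by the whole of $\Gamma$. Let $Y$ be spanned by the other basis vectors, and put $D=\dim Z$. Both subspaces are invariant.

\begin{definition}
The action is \emph{semifree} if no non-identity element of $\Gamma$ fixes a basis vector in $Y$.
\end{definition}

Every group of prime order acts semifreely, including the groups generated by a reflection or by the inversion. So does the group generated by an $n$-fold rotation in the sense of \cite{kns}, that is, a rotation of a plane through $2\pi/n$ together with the identity on a complement. Indeed, all non-identity powers of such a rotation have the same fixed vectors. We assume from now on that the action is semifree.

Each row of the orbit matrix is the sum of a \emph{moving part}, in the columns of $Y$, and an \emph{axial part}, in the columns of $Z$. We study these in turn.

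\subsection{The moving part}

\begin{lemma}\label{l:moving}
Let $e\in E_\chi$. For $b_i\in Y$, the function $\lambda_{e,i}$ is non-constant and its wall is a wall of no other edge. As the variables of these walls range over $\bC$, the moving part of row $e$ ranges over the whole of $L_e(Y)$.
\end{lemma}

\begin{proof}
Write $e=(u,v,\gamma)$ and $g=\tau(\gamma)^{-1}b_i$, so that $\lambda_{e,i}(p)=b_i\cdot p_u-g\cdot p_v$. If $u=v$ then $\gamma\ne1$, and so $g\ne b_i$. Thus $\lambda_{e,i}$ is non-constant.

Suppose that $\lambda_{e,i}=\pm\lambda_{e',j}$. Then $e'=(u,v,\gamma')$ has the same ends as $e$. Put $g'=\tau(\gamma')^{-1}b_j$.

If $j=i$, then the coefficient of $[p_u]_i$ is positive in both functions, so the sign is $+$ and $g=g'$. Semifreeness gives $\gamma=\gamma'$, and so $e'=e$.

If $j\ne i$, then $u=v$ and $b_i-g=\pm(b_j-g')$. This forces $g=\epsilon b_j$ and $g'=\epsilon b_i$ for a common sign $\epsilon$. Hence $\tau(\gamma\gamma')$ fixes $b_i$, and $\gamma'=\gamma^{-1}$. So again $e'=e$, and in this case $\gamma^2=1$.

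It follows that the terms of the moving part have distinct variables, unless $e$ is a loop with $\gamma^2=1$. For such a loop $\chi(\gamma)=1$, as $e$ is not null. Then $\mu_{e,i}$ is the linear function $\lambda_{e,i}$, so two terms with the same wall are equal and do not cancel. In either case the moving part ranges over the span of the $\mu_{e,i}$ with $b_i\in Y$, which is $L_e(Y)$.
\end{proof}

\subsection{The axial part}
The axial part of a loop is zero. For a non-loop edge $e=(u,v,\gamma)$ it is the functional on $Z_\bC^{V_0}$ given by
\[a_e(z)=n_{uv}\cdot\bigl(z_u-\chi(\gamma)z_v\bigr),\qquad n_{uv}=\bigl(\phi([p_u-p_v]_i)\bigr)_{b_i\in Z}.\]
Parallel edges share the vector $n_{uv}$. The corresponding variables need not be free.

Call a set $S$ of edges \emph{$\chi$-balanced} if $\chi$ takes the value $1$ on the gain of every closed walk in $S$. Equivalently, there are non-zero numbers $\sigma_v$ such that $\sigma_u=\chi(\gamma)\sigma_v$ for all $(u,v,\gamma)\in S$.

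Call $F$ \emph{reduced} if it has no loops, no three of its edges are parallel, and $\chi$ takes different values on the gains of any two parallel edges. In a reduced set, a pair of parallel edges is a \emph{double} and every other edge is a \emph{single}. Let $\delta(u)$ be the number of doubles at $u$. For $U\subseteq V_0$, let $s(U)$ and $b(U)$ be the numbers of singles and of doubles with both ends in $U$.

\begin{definition}
A set $F$ is \emph{axially sparse} if it is reduced and, for every non-empty $U\subseteq V_0$,
\begin{enumerate}
\item[(A1)] $s(U)+\sum_{u\in U}\delta(u)\le D|U|$, and
\item[(A2)] $|S|+b(U)\le D(|U|-1)$ for every $\chi$-balanced set $S$ of singles with both ends in $U$.
\end{enumerate}
For any edge set $F$, let $\rho_\chi(F)$ be the largest size of an axially sparse subset of $F$.
\end{definition}

\begin{proposition}\label{p:axial}
If the functionals $a_e$, $e\in F$, are independent at some placement, then $F$ is axially sparse. Conversely, if $q$ is admissible and $F$ is axially sparse, then they are independent at almost every placement.
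\end{proposition}

\begin{proof}
The axial parts of the edges between $u$ and $v$ lie in the span of $n_{uv}\cdot z_u$ and $n_{uv}\cdot z_v$. Two of them are equal if $\chi$ agrees on their gains. So an independent set is reduced. In a reduced set we may replace the two functionals of each double by
\[n_{uv}\cdot z_u\quad\text{and}\quad n_{uv}\cdot z_v,\]
without changing their span. We make this replacement throughout.

Suppose that the functionals are independent. Exactly $s(U)+\sum_{u\in U}\delta(u)$ of them involve only vertices of $U$, which gives (A1). For (A2), choose numbers $\sigma_v$ for $S$ as above. Take the functionals of $S$ together with $n_{uv}\cdot(z_u/\sigma_u-z_v/\sigma_v)$ for each double inside $U$. These are independent. They vanish on the $D$-dimensional space $\{(\sigma_vc)_{v\in U}:c\in Z_\bC\}$, which gives (A2).

For the converse, fix a chamber $\cO$. Consider $k\le D$ distinct pairs $uv$ which carry doubles, and a $k\times k$ minor of the matrix with rows $n_{uv}$. This minor is a non-zero polynomial of degree at most $1$ in variables belonging to distinct walls. Each coordinate of $p$ occurs in at most $k\le d$ of the corresponding functions. By Lemma~\ref{l:powers} and analyticity, the minor is non-zero almost everywhere on $\cO$. So we may choose $p^0\in\cO$ at which any $D$ or fewer of the vectors $n_{uv}$ of the doubles are independent.

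Let $\mathcal D$ be the span, at $p^0$, of the functionals of the doubles. By (A1) we have $\delta(u)\le D$ for each $u$, so these functionals are independent and $\dim\mathcal D=\sum_u\delta(u)$.

In the submatrix with rows $F$ and the columns of $Z$, the variables of a single $e$ occur in only one row. They are therefore free, and as they vary $a_e$ ranges over $L_e(Z)$. By Theorem~\ref{t:transfer}, it is enough to choose a vector in $L_e(Z)$ for each single $e$ so that these vectors are independent modulo $\mathcal D$. By Theorem~\ref{t:rado}, applied in the quotient by $\mathcal D$, we must show that
\begin{equation}\label{e:axial}
\dim\Bigl(\mathcal D+\sum_{e\in S}L_e(Z)\Bigr)\ \ge\ |S|+\sum_{u\in V_0}\delta(u)
\end{equation}
for every set $S$ of singles.

Each functional of a double involves only one vertex. So the space in \eqref{e:axial} is a direct sum over the components of the graph $(V_0,S)$. Let $U$ be the vertex set of a component and let $S_U$ be its edge set. Let $\kappa$ be the dimension of the common kernel of the corresponding summand in $Z_\bC^U$. It suffices to prove that
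\begin{equation}\label{e:component}
|S_U|+\sum_{u\in U}\delta(u)\le D|U|-\kappa .
\end{equation}
If $\kappa=0$, this follows from (A1).

Suppose that $\kappa>0$. Then $S_U$ is $\chi$-balanced, and the kernel consists of the vectors $(\sigma_vc)_{v\in U}$ such that $n_{uw}\cdot c=0$ for every double with an end in $U$. The number of these doubles is $\sum_{u\in U}\delta(u)-b(U)$. By the choice of $p^0$, and since $\kappa>0$,
\[\kappa=D-\sum_{u\in U}\delta(u)+b(U).\]
Thus \eqref{e:component} becomes $|S_U|+b(U)\le D(|U|-1)$, which is (A2).
\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{t:phase}
Let $q$ be admissible, let $\Gamma$ be a finite abelian group acting semifreely, and let $\chi$ be a character of $\Gamma$. For $F\subseteq E_\chi$ the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ is $\chi$-independent at some placement.
\item $F$ is $\chi$-independent at almost every placement.
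\item Every non-empty connected $F'\subseteq F$ satisfies
\[|F'|\le(d-D)\,|V(F')|-m_\chi(\langle F'\rangle,Y)+\rho_\chi(F').\]
\item $F$ is the disjoint union of a $(Y,\chi)$-sparse set and an axially sparse set.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i).

(i)$\Rightarrow$(iv). Take a non-zero minor with row set $F$, and apply the Laplace expansion along those of its columns which belong to $Y$. Some term is non-zero. This partitions $F$ into a set with independent moving parts and a set with independent axial parts. Now apply Corollary~\ref{c:rado} and Proposition~\ref{p:axial}.

(iv)$\Rightarrow$(iii). A connected set $F'$ contains at most $\rho_\chi(F')$ edges of the axially sparse set. It contains at most $\dim\sum_{e\in F'}L_e(Y)=f_Y(F')$ edges of the $(Y,\chi)$-sparse set, by Corollary~\ref{c:rado} and Lemma~\ref{l:dim}.

(iii)$\Rightarrow$(ii). Fix a chamber $\cO$. By Proposition~\ref{p:axial} there is a placement $p^0\in\cO$ at which the axial parts of every edge set $F'$ have rank $\rho_\chi(F')$. At this placement put $L_e=L_e(Y)+\bC a_e$. Moving and axial parts lie in different columns, so for connected $F'$ we have
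\[\dim\sum_{e\in F'}L_e=f_Y(F')+\rho_\chi(F').\]
The left-hand side is additive over components. So by (iii) and Theorem~\ref{t:rado} there are independent vectors $w_e+c_ea_e$, for $e\in F$, with $w_e\in L_e(Y)$ and $c_e\in\bC$. After a small perturbation every $c_e$ is non-zero, and after rescaling every $c_e$ equals $1$.

By Lemma~\ref{l:moving}, the variables in the moving parts are free, and they can be given values for which the moving part of each row $e$ is $w_e$. Leave the other variables at their values at $p^0$. The rows of $F$ are then independent. Theorem~\ref{t:transfer} shows that $F$ is $\chi$-independent at almost every placement in $\cO$.
\end{proof}

Call a subset of $E_\chi$ \emph{$\chi$-tight} if it satisfies these conditions and has exactly $d|V_0|-m_\chi$ edges.

\begin{corollary}\label{c:incidental}
Let $q$ be admissible and let $\Gamma$ be a finite abelian group acting semifreely. Each of the following properties holds at almost every placement or at none.
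\begin{enumerate}[(a)]
\item $(G,p)$ is $\chi$-isostatic. This occurs exactly when $E_\chi$ is $\chi$-tight.
\item $(G,p)$ is infinitesimally rigid. This occurs exactly when, for every character $\chi$, the set $E_\chi$ has a $\chi$-tight subset.
\end{enumerate}
\end{corollary}

\begin{proof}
The rank of the orbit matrix is at most $d|V_0|-m_\chi$, with equality exactly when $(G,p)$ is $\chi$-rigid. So (a) follows from Theorem~\ref{t:phase}. For (b), there are finitely many characters, and the intersection of finitely many sets of full measure has full measure.
\end{proof}

\begin{remark}
For fixed $d$ and $\Gamma$, these conditions can be tested in deterministic polynomial time. Condition (iv) of Theorem~\ref{t:phase} is a matroid partition problem \cite{edmonds}. By Corollary~\ref{c:rado}, testing $(Y,\chi)$-sparsity is a linear matroid intersection problem over a cyclotomic field. The same is true of axial sparsity, by the proof of Proposition~\ref{p:axial}: give the doubles distinct vectors $n_{uv}$ on the moment curve, which have the only property of $p^0$ used in verifying \eqref{e:axial}.
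\end{remark}

\subsection{Rotations}
We now compare Theorem~\ref{t:phase} with the counts of \cite{kns}. If $D=0$ then condition (iii) is $(X,\chi)$-sparsity. If $D=1$ then $n_{uv}$ is a scalar, which is non-zero in every chamber. So for connected $F$ we have
\begin{equation}\label{e:D1}
\rho_\chi(F)=\begin{cases}|V(F)|-1&\text{if the non-loop edges of $F$ are $\chi$-balanced,}\\ |V(F)|&\text{otherwise.}\end{cases}
\end{equation}
Every rotation in dimension $d\le3$ has $D\le1$, so its counts are given explicitly by these two cases.

\begin{corollary}\label{c:rotations}
Let $q$ be admissible and let $\Gamma$ be generated by a two-fold or three-fold rotation. Suppose that $d\le3$, or that $G_0$ has neither loops nor parallel edges. Then $G$ has a $\chi$-isostatic placement if and only if $E_\chi$ is $(d,d,m_\chi)$-gain-tight.
\end{corollary}

\begin{proof}
The second case follows from Corollary~\ref{c:simple}. Suppose that $d\le3$. If $D=0$ there is nothing more to prove. This includes three-fold rotations, since a signed permutation of order $3$ moves three basis vectors.

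Now consider a half-turn with $D=1$. If $\chi=\chi_0$ then every edge set is $\chi$-balanced. If $\chi\ne\chi_0$ then all loops are null, so $E_\chi$ has no loops. In both cases \eqref{e:D1} gives $\rho_\chi(F)=f_Z(F)$ for connected $F\subseteq E_\chi$. Since $f_Y+f_Z=f_X$, condition (iii) of Theorem~\ref{t:phase} is $(X,\chi)$-sparsity.
\end{proof}

In three dimensions a half-turn has $m_\chi=1$ for the trivial character and $m_\chi=2$ for the other. A three-fold rotation has $m_\chi=1$ for all three characters. Corollary~\ref{c:incidental} and the proof above therefore give the following.

\begin{corollary}\label{c:3d}
Let $d=3$ and let $q$ be admissible.
\begin{enumerate}[(a)]
\item If $\Gamma$ is generated by a half-turn, then $G$ has an infinitesimally rigid placement if and only if $E_0$ contains a $(3,3,1)$-gain-tight set and a loopless $(3,3,2)$-gain-tight set.
\item If $\Gamma$ is generated by a three-fold rotation, then $G$ has an infinitesimally rigid placement if and only if $E_0$ contains a $(3,3,1)$-gain-tight set.
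\end{enumerate}
\end{corollary}

\begin{example}
In higher dimensions the counts of \cite{kns} are not sufficient. Let $d=6$, let $\Gamma$ be generated by $\diag(-1,-1,1,1,1,1)$, and let $\chi=\chi_0$. Form $G_0$ from $K_6$ by doubling every edge, with gains $1$ and $-1$, and adding loops at two vertices.

There are $32=6\cdot6-4$ edges. Any $k$ vertices span at most $k(k-1)+\min(k,2)\le6k-4$ edges, and a balanced set on $k$ vertices has at most $\binom k2\le6k-6$ edges. So $G_0$ is $(6,6,4)$-gain-tight. However, a reduced set contains at most one edge from each parallel pair, and so $\rho_{\chi_0}(E_0)\le15$. The orbit matrix thus has rank at most $2\cdot6+15=27$, at every placement and for every $q$.
\end{example}

\section{Application to other invariant norms}\label{s:dense}

The counts of \cite{kns} were derived for a general norm whose infinitesimal rigid motions are constant, and for rotations of any order. The definitions of Sect.~\ref{s:setup} apply to any smooth invariant norm, with the derivative of the norm in place of $\phi$. The next theorem shows that, for loopless gain graphs, the axial correction disappears after an arbitrarily small change of norm.

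\begin{theorem}\label{t:dense}
Let $\Gamma$ be a finite abelian group acting faithfully and linearly on $\bR^d$. Let $\|\cdot\|$ be an invariant norm and let $0<\epsilon<1$. There is a smooth invariant norm $\|\cdot\|'$, satisfying $(1-\epsilon)\|x\|\le\|x\|'\le(1+\epsilon)\|x\|$, such that $X=(\bR^d,\|\cdot\|')$ has the following properties.
\begin{enumerate}[(a)]
\item Every infinitesimal rigid motion of $X$ is constant.
\item For every gain graph and every character $\chi$, a loopless edge set is $\chi$-independent at some placement, or equivalently at almost every placement, if and only if it is $(X,\chi)$-sparse.
\end{enumerate}
\end{theorem}

\begin{proof}
The functionals fixed by a non-identity element of $\Gamma$ lie in finitely many proper subspaces. Choose a finite $\epsilon$-dense subset of the dual unit sphere which avoids these subspaces and is invariant under $\Gamma$ and under negation. Let $\cL$ contain one functional from each pair $\pm\ell$ in this set. Define
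\[\|x\|'=\Bigl(\sum_{\ell\in\cL}|\ell(x)|^q\Bigr)^{1/q},\]
where $q$ is a non-integer large enough that $|\cL|^{1/q}\le1+\epsilon$. This norm is smooth and invariant, and it satisfies the stated inequalities.

Up to a positive factor, the row of a non-loop edge $e=(u,v,\gamma)$ is
\[x\mapsto\sum_{\ell\in\cL}\phi\bigl(\ell(p_u-\tau(\gamma)p_v)\bigr)\,\ell\bigl(x_u-\chi(\gamma)\tau(\gamma)x_v\bigr).\]
It lies in $L_e(X)$, so sparsity is necessary.

The functions $\ell(p_u-\tau(\gamma)p_v)$, for different pairs $(e,\ell)$, have distinct zero sets. Indeed, if two are proportional then their edges are parallel and their functionals $\ell$ coincide. Then $\ell\circ\tau(\gamma)=\ell\circ\tau(\gamma')$, which forces $\gamma=\gamma'$.

Replace each value of $\phi$ by its own variable. The minors have degree at most $1$ in every variable, and row $e$ ranges over $L_e(X)$ because $\cL$ spans the dual space. For a sparse set, Corollary~\ref{c:rado} gives a non-zero minor. By Lemma~\ref{l:powers}(a) and analyticity, this minor is non-zero at almost every placement. This proves (b).

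The same argument applies to the trivial group. It shows that the $d(2d-1)$ rows of $K_{2d}$ are independent at almost every placement, so that all flexes there are constant. An infinitesimal rigid motion $\eta$ restricts to a flex of every framework \cite[Lemma~2.1]{kp}. The set of placements in question is invariant under translations. Hence for each $x$ we have $\eta(x)=\eta(y)$ for almost every $y$, and so $\eta$ is constant.
\end{proof}

In particular, for a rotation of prime order in any dimension, the counts of \cite{kns} characterise the loopless $\chi$-isostatic gain graphs in a dense set of invariant norms.

\section{Concluding remarks}

The results above leave out the integer exponents $3\le q\le2d\cdot81^d$, as well as $q=1$ and $q=\infty$. In particular they do not settle the Kitson--Power conjecture in full. We have not tried to optimise the bound, but Lemma~\ref{l:powers} cannot hold for all $q\ne2$ in all dimensions. For a fixed integer $q$, the $2^k$ square-free products of the polynomials $(z-y_j)^{q-1}$, $1\le j\le k$, lie in a space of dimension $k(q-1)+1$. Small exponents will require an argument which uses the determinantal structure of the minors.

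Corollary~\ref{c:simple} handles all abelian groups when the gain graph has neither loops nor parallel edges, and Theorem~\ref{t:phase} handles all gain graphs when the action is semifree. For the remaining abelian groups, parallel edges can share walls in several overlapping patterns, and we have no characterisation for non-trivial phases.

For non-abelian groups, Theorem~\ref{t:forced} settles forced symmetry. To decide infinitesimal rigidity one must also consider irreducible representations of degree greater than one. In the corresponding blocks each edge contributes several rows with the same variables, so Rado's theorem no longer applies.

\end{document}
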